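\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The spectral gap of the Kawasaki model\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boudou, Caputo, Dai Pra and Posta proved that the spectral gap of the Kawasaki model on the complete graph is asymptotically at least $1$ in the high temperature limit, uniformly in the volume, the boundary condition and the number of particles. We give a one-page proof under the same hypotheses. It consists in evaluating a discrete product rule at a point where the gradient of an eigenfunction is largest. We include a complete derivation of the diffusive bound for nearest neighbor exchanges.
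\end{abstract}

\section{Introduction}

Let $\cL$ generate a Markov chain on a finite set $S$ with at least two points, reversible with respect to a strictly positive probability $\nu$. Write $\nu[f]$ and $\nu[f;f]$ for the mean and the variance of $f$, and $\cE(f,f):=-\nu[f\cL f]$ for the Dirichlet form. The {\em spectral gap} $\gap(\cL)$ is the best constant $k$ in the {\em Poincar\'e inequality}
\[
k\,\nu[f;f]\le \cE(f,f),\qquad f:S\to\R .
\]
It is the smallest eigenvalue of $-\cL$ on functions of mean zero, and it governs relaxation to equilibrium in $L^2(\nu)$.

For the Kawasaki model, a lattice gas evolving by exchanges of occupation numbers, Lu and Yau \cite{LY} showed that under a mixing condition the gap in a box of side $L$ is of order $L^{-2}$; see also \cite{CM}. Boudou, Caputo, Dai Pra and Posta \cite{BCDP} found a much shorter argument at high temperature. Their main result on this model, \cite[Theorem 3.1]{BCDP}, is a uniform and asymptotically sharp bound for the dynamics in which any two sites may be exchanged, with many-body interactions of possibly infinite range. To prove it they construct an auxiliary measure on pairs of moves, establish a Bochner-type identity for it, and treat overlapping exchanges by a second identity. Short Bochner-type proofs have recently been found for other chains \cite{CL,GJ}. For pair interactions, conservative dynamics have also been studied in wider temperature ranges, by deeper methods \cite{BBD,KPPY}.

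The purpose of this paper is to prove the theorem of \cite{BCDP} by a computation at a single configuration. We start from a classical observation.

\begin{proposition}\label{start}
Let $[\,\cdot\,]$ be a seminorm on $\R^S$ that vanishes only on constants. If $[\cL f]\ge k\,[f]$ for every $f$, then $\gap(\cL)\ge k$.
\end{proposition}

Indeed, there is a nonconstant $f$ with $-\cL f=\gap(\cL)f$, and for this function $0<[f]$ and $k\,[f]\le[\cL f]=\gap(\cL)\,[f]$.

Testing an eigenfunction in a Lipschitz seminorm is the idea behind the coupling bounds of Chen \cite{Ch} and Ollivier \cite{Ol}. Its formulation through the gradient of $\cL f$ is developed by M\"unch and Wojciechowski \cite{MW}. The closest earlier arguments for exchange dynamics are the dual ones, based on the path coupling method of Bubley and Dyer \cite{BD}. They have been carried out for particular models: the Ising model with few free particles \cite{KPPY}, blocks of an Ising--Kac model \cite{Zh}, and two-star random graphs \cite{FLW}. There one builds a joint evolution of two copies and follows their distance through the various kinds of moves. We use instead the fact that conjugation by an exchange permutes the exchanges, a symmetry familiar from random walks on the symmetric group \cite{BS}. It gives one identity valid for all moves, overlapping or not, in which the interaction enters through a single error term. No coupled process has to be constructed, and no integral with respect to $\nu$ has to be computed.

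Section 2 contains this identity and the resulting bound for general exchange rates. Section 3 applies it to the Kawasaki model and completes the proof of the theorem. In Section 4 we pass to nearest neighbor exchanges. That step is quoted from \cite{Ya} in \cite{BCDP}, and we prove it only to make the paper self-contained. The other particle systems studied in \cite{BCDP} are not considered here.

\section{General scheme}

Let $\Lambda$ be a set of $n$ sites, let $0<N<n$, and put
\[
S_N:=\Big\{\eta\in\{0,1\}^\Lambda:\ \sum_{x\in\Lambda}\eta_x=N\Big\}.
\]
Let $G$ be the set of transpositions of $\Lambda$. The transposition $\gamma=xz=zx$ acts on $S_N$ by exchanging $\eta_x$ and $\eta_z$. We set
\[
\nabla_\gamma f(\eta):=f(\gamma\eta)-f(\eta),\qquad
[f]:=\max_{\eta,\gamma}|\nabla_\gamma f(\eta)| .
\]
Since $G$ connects $S_N$, the seminorm $[\,\cdot\,]$ vanishes only on constants. Consider a reversible generator
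\begin{equation}\label{gen}
\cL f(\eta)=\sum_{\delta\in G}c(\eta,\delta)\,\nabla_\delta f(\eta)
\end{equation}
with positive rates. Relabeling the sites by $\gamma\in G$ turns these rates into
\[
c^\gamma(\eta,\delta):=c(\gamma\eta,\gamma\delta\gamma).
\]
The following lemma says that there is a gap when relabeling two sites has little effect on the rates.

\begin{lemma}\label{max}
Let $c_*:=\min_{\eta,\delta}c(\eta,\delta)$ and $\Delta:=\max_{\eta,\gamma}\sum_{\delta}|c^\gamma(\eta,\delta)-c(\eta,\delta)|$. Then
\[
\gap(\cL)\ge n\,c_*-\Delta .
\]
\end{lemma}

\begin{proof}
Let $f$ be nonconstant. Gradients change sign when $\eta$ is replaced by $\gamma\eta$, so we can choose $\eta$ and $\gamma=xz$ with $\nabla_\gamma f(\eta)=[f]>0$. In particular $\eta_x\ne\eta_z$. Put $g:=\nabla_\gamma f$. As $\delta\mapsto\gamma\delta\gamma$ is a bijection of $G$,
\[
\cL f(\gamma\eta)=\sum_\delta c^\gamma(\eta,\delta)\big(f(\gamma\delta\eta)-f(\gamma\eta)\big)
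=\sum_\delta c^\gamma(\eta,\delta)\big(\nabla_\delta g(\eta)+\nabla_\delta f(\eta)\big).
\]
Subtracting $\cL f(\eta)$ gives the product rule
\begin{equation}\label{prod}
\nabla_\gamma\cL f(\eta)=\sum_\delta c^\gamma(\eta,\delta)\,\nabla_\delta g(\eta)
+\sum_\delta\big(c^\gamma(\eta,\delta)-c(\eta,\delta)\big)\nabla_\delta f(\eta).
\end{equation}
The second sum is at most $\Delta[f]$. In the first sum every term is nonpositive, because $g$ is maximal at $\eta$. For $\delta=\gamma$ we have $\nabla_\delta g(\eta)=-2[f]$. For each of the $n-2$ sites $y\ne x,z$, one of the exchanges $\delta=xy$, $\delta=zy$ makes the occupation numbers at $x$ and $z$ equal; then $g(\delta\eta)=0$ and $\nabla_\delta g(\eta)=-[f]$. So the first sum is at most $-n\,c_*[f]$. Hence $[\cL f]\ge-\nabla_\gamma\cL f(\eta)\ge(n\,c_*-\Delta)[f]$, and Proposition \ref{start} applies.
\end{proof}

\section{The Kawasaki model}

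Now let $\Lambda$ be any finite subset of $\Z^d$. A potential is a family of functions $\Phi_A:\{0,1\}^A\to\R$, indexed by the finite sets $A\subset\Z^d$. As in \cite{BCDP}, we define
\[
\|\Phi\|:=\sup_{x}\sum_{A\ni x}\|\Phi_A\|_\infty,\qquad
\tn\Phi:=\sup_x\sum_{A\ni x}|A|\,\|\Phi_A\|_\infty ,
\]
and our only assumption is $\tn\Phi<\infty$. Fix a boundary condition $\tau\in\{0,1\}^{\Lambda^c}$, and regard each $\Phi_A$ as a function of $\eta\in S_N$ by using the values of $\tau$ outside $\Lambda$. The energy, the canonical Gibbs measure at inverse temperature $\beta\ge0$, and the rates are
\begin{equation}\label{rates}
H:=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A,\qquad
\nu(\eta):=\frac{e^{-\beta H(\eta)}}{Z},\qquad
c(\eta,\delta):=\frac1n\,e^{-\frac\beta2\nabla_\delta H(\eta)} .
\end{equation}
The product $\nu(\eta)c(\eta,\delta)$ is unchanged under $\eta\mapsto\delta\eta$, so the generator (\ref{gen}) is reversible for $\nu$. We keep the restriction $0<N<n$, since otherwise $S_N$ is a point and the Poincar\'e inequality holds with every constant. From now on
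\[
\eps:=2\beta\|\Phi\| .
\]

\begin{theorem}\label{main}
For the rates (\ref{rates}) and all $\Lambda,\tau,N,\beta$,
\begin{equation}\label{bound}
\gap(\cL)\ge e^{-\eps}-8\beta\,\tn\Phi\,e^{\eps}.
\end{equation}
In particular, given $0<\lambda<1$, we have $\gap(\cL)\ge\lambda$ whenever $12\beta\,\tn\Phi\le1-\lambda$.
\end{theorem}

\begin{remark}
The second assertion is \cite[Theorem 3.1]{BCDP}, with an explicit threshold. At $\beta=0$ the bound (\ref{bound}) is attained, since $\eta_x-N/n$ is then an eigenfunction of $-\cL$ with eigenvalue $1$.
\end{remark}

The nearest neighbor dynamics is generated by
\[
\cL^{n.n.}f(\eta):=\sum_{x\sim z}e^{-\frac\beta2\nabla_{xz}H(\eta)}\,\nabla_{xz}f(\eta),
\]
where the sum is over the edges of $\Z^d$ contained in $\Lambda$. Its gap vanishes for some disconnected sets $\Lambda$, so a geometric assumption is needed, and we take $\Lambda$ to be a box. Distances are measured in the $\ell^1$ norm. We say that $\Phi$ has range $R\in\mathbb N$ if $\Phi_A\equiv0$ whenever $\diam(A)>R$.

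\begin{corollary}\label{nn}
Suppose that $\Phi$ has range $R$ and that $24\beta\,\tn\Phi\le1$. There is $\kappa>0$, depending only on $R$, such that $\gap(\cL^{n.n.})\ge\kappa/\diam(\Lambda)^2$ for every box $\Lambda$ and all $\tau,N$.
\end{corollary}

The corollary is proved in Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
We estimate the two constants in Lemma \ref{max}. An exchange involves two sites, so $|\nabla_\delta H|\le4\|\Phi\|$, and the exponent in any rate $c(\eta,\delta)$ lies in $[-\eps,\eps]$. Thus $n\,c_*\ge e^{-\eps}$.

Fix $\eta$ and $\gamma=xz$. The exponent in $c^\gamma(\eta,\delta)$ is $-\frac\beta2\big(H(\gamma\delta\eta)-H(\gamma\eta)\big)$, which differs from the one in $c(\eta,\delta)$ by $-\frac\beta2\nabla_\delta(\nabla_\gamma H)(\eta)$. By the mean value theorem,
\[
|c^\gamma(\eta,\delta)-c(\eta,\delta)|\le\frac{\beta e^\eps}{2n}\sum_A|\nabla_\delta(\nabla_\gamma\Phi_A)(\eta)| .
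\]
The function $\nabla_\gamma\Phi_A$ is zero unless $A$ contains $x$ or $z$. In that case it depends on at most $|A|+1\le2|A|$ sites. So at most $2|A|n$ exchanges $\delta$ can change its value, each by at most $4\|\Phi_A\|_\infty$. Summing over $\delta$,
\[
\sum_\delta|c^\gamma(\eta,\delta)-c(\eta,\delta)|
\le4\beta e^\eps\sum_{A\cap\{x,z\}\ne\emptyset}|A|\,\|\Phi_A\|_\infty
\le8\beta\,\tn\Phi\,e^\eps ,
\]
and (\ref{bound}) follows from Lemma \ref{max}. Finally, if $b:=\beta\,\tn\Phi\le\frac1{12}$, then $\eps\le2b$ and $e^\eps\le\frac54$, so the right side of (\ref{bound}) is at least $1-2b-10b=1-12b$.
\end{proof}

\section{Nearest neighbor exchanges}

We compare $\cL^{n.n.}$ with $\cL$ by a moving particle lemma. The lemma and the ideas in its proof are known; see \cite[Lemma 4.3]{Ya} and, for the case of an external field treated in Step 1, \cite[Lemma 5.2]{Qu}. Fix $f:S_N\to\R$. For a nonnegative measure $\mu$ on $S_N$, set
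\[
D_\mu(x,z):=\Big(\sum_\eta\mu(\eta)\,(\nabla_{xz}f(\eta))^2\Big)^{1/2}.
\]

\begin{lemma}\label{mp}
Suppose that $\Phi$ has range $R$, and let $x_0,\dots,x_m$ be a nearest neighbor path in $\Lambda$ with $|x_m-x_0|=m$. Then
\[
D_\nu(x_0,x_m)^2\le C\,m\sum_{i=1}^mD_\nu(x_{i-1},x_i)^2,\qquad C:=128\,e^{(2R+10)\eps}.
\]
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_k$ be distinct sites. The exchange $y_0y_k$ is the product of the $2k-1$ exchanges $y_0y_1,\dots,y_{k-1}y_k,\dots,y_0y_1$. Suppose that $\mu(\eta)\le K^2\mu(\pi\eta)$ for every $\eta$ and every permutation $\pi$ of these sites. Telescoping along the product, using the triangle inequality in $L^2(\mu)$, and changing variables in each term, we get
\begin{equation}\label{tel}
D_\mu(y_0,y_k)\le2K\sum_{i=1}^kD_\mu(y_{i-1},y_i).
\end{equation}

{\em Step 1: external fields.} Fix the occupation numbers outside $\{y_0,\dots,y_k\}$. Let $\mu(\eta)=\prod_i\theta_i^{\eta_{y_i}}$ on the configurations of $S_N$ having these values, and $\mu=0$ elsewhere, where $\theta_i\in[e^{-\eps},e^\eps]$. We claim that
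\begin{equation}\label{field}
D_\mu(y_0,y_k)^2\le16\,e^{8\eps}\,k\sum_{i=1}^kD_\mu(y_{i-1},y_i)^2 .
\end{equation}
Both sides are affine in each $\theta_i$, so we may assume that every $\theta_i$ equals $e^{\eps}$ or $e^{-\eps}$. Consider a subsequence of $y_0,\dots,y_k$ whose interior sites all have the same weight $\theta_i$. Permuting its sites changes $\mu$ by a factor of at most $e^{2\eps}$ for each of its two endpoints, so (\ref{tel}) holds for it with $K=e^{2\eps}$. Apply this first to the subsequence formed by $y_0$, $y_k$ and the sites of weight $e^\eps$. Then apply it to each stretch between two consecutive terms of that subsequence, where the interior weights are $e^{-\eps}$. We obtain $D_\mu(y_0,y_k)\le4e^{4\eps}\sum_iD_\mu(y_{i-1},y_i)$, and the Schwarz inequality gives (\ref{field}).

{\em Step 2: short paths.} If $m\le2R+1$, permuting $x_0,\dots,x_m$ changes $\beta H$ by at most $(2R+2)\eps$. By (\ref{tel}) and the Schwarz inequality,
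\begin{equation}\label{short}
D_\nu(x_0,x_m)^2\le4\,e^{(2R+2)\eps}\,m\sum_{i=1}^mD_\nu(x_{i-1},x_i)^2 .
\end{equation}

{\em Step 3: long paths.} If $m>2R+1$, cut the path into $k$ pieces with lengths between $R+1$ and $2R+1$, and call their endpoints $y_0,\dots,y_k$. These sites are at mutual distance larger than $R$, so no $\Phi_A$ involves two of them. Once the other occupation numbers are fixed, $\nu$ is therefore a multiple of a measure as in Step 1. Summing over the fixed values shows that (\ref{field}) holds for $\nu$. Now apply (\ref{short}) to each piece and use $k(2R+1)\le2m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nn}]
By Theorem \ref{main}, $\gap(\cL)\ge\frac12$; also $\eps\le\frac1{12}$. Let $\ell:=\diam(\Lambda)$. Orient each pair of sites arbitrarily, and join it by the shortest path that adjusts the coordinates in the order $1,\dots,d$. This path has length at most $\ell$. If it uses a given edge in direction $j$, then the first $j-1$ coordinates of its final point and the last $d-j$ coordinates of its initial point are determined. So each edge is used by at most $n(\ell+1)\le2n\ell$ paths. Writing $\cE^{n.n.}$ for the Dirichlet form of $\cL^{n.n.}$, Lemma \ref{mp} yields
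\begin{align*}
\frac12\,\nu[f;f]\le\cE(f,f)&\le\frac{e^\eps}{2n}\sum_{xz\in G}D_\nu(x,z)^2\\
&\le Ce^{\eps}\ell^2\sum_{x\sim z}D_\nu(x,z)^2\le2Ce^{2\eps}\ell^2\,\cE^{n.n.}(f,f).
\end{align*}
Since $\eps\le\frac1{12}$, the constant $4Ce^{2\eps}$ is bounded in terms of $R$ alone.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD}
Bauerschmidt, R., Bodineau, T. and Dagallier, B., {\em Kawasaki dynamics beyond the uniqueness threshold}, arXiv:2310.04609.

\bibitem{BS}
Berestycki, N. and \c{S}eng\"ul, B., {\em Cutoff for conjugacy-invariant random walks on the permutation group}, Probab. Theory Related Fields 173 (2019), 1197--1241.

\bibitem{BCDP}
Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G., {\em Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. 232 (2006), 222--258; arXiv:math/0505533.

\bibitem{BD}
Bubley, R. and Dyer, M., {\em Path coupling: a technique for proving rapid mixing in Markov chains}, Proc. 38th IEEE Symposium on Foundations of Computer Science (1997), 223--231.

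\bibitem{CM}
Cancrini, N. and Martinelli, F., {\em On the spectral gap of Kawasaki dynamics under a mixing condition revisited}, J. Math. Phys. 41 (2000), 1391--1423.

\bibitem{Ch}
Chen, M.-F., {\em Trilogy of couplings and general formulas for lower bound of spectral gap}, in Probability Towards 2000, Lecture Notes in Statist. 128, Springer, 1998, 123--136.

\bibitem{CL}
Chen, X. and Liu, K., {\em Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis}, arXiv:2609.19514.

\bibitem{FLW}
Fang, X., Liu, S.-H. and Wang, X., {\em Mixing time of conditional two star exponential random graphs}, arXiv:2609.14335.

\bibitem{GJ}
G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W. and Schiller, L., {\em A simple proof of rapid mixing on random regular graphs beyond uniqueness}, arXiv:2606.27545.

\bibitem{KPPY}
Kuchukova, A., Pappik, M., Perkins, W. and Yap, C., {\em Fast and slow mixing of the Kawasaki dynamics on bounded-degree graphs}, arXiv:2405.06209.

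\bibitem{LY}
Lu, S. L. and Yau, H.-T., {\em Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys. 156 (1993), 399--433.

\bibitem{MW}
M\"unch, F. and Wojciechowski, R. K., {\em Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, arXiv:1712.00875.

\bibitem{Ol}
Ollivier, Y., {\em Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Qu}
Quastel, J., {\em Bulk diffusion in a system with site disorder}, Ann. Probab. 34 (2006), 1990--2036.

\bibitem{Ya}
Yau, H.-T., {\em Logarithmic Sobolev inequality for lattice gases with mixing conditions}, Comm. Math. Phys. 181 (1996), 367--408.

\bibitem{Zh}
Zhang, Q., {\em Stochastic Cahn--Hilliard equations from one-dimensional Ising--Kac--Kawasaki dynamics}, arXiv:2603.29923.

\end{thebibliography}
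\end{document}
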